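\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rh}{\mathsf{h}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}

\title{\textsc{A short proof of the scaling limit of FK-decorated planar maps at $q=4$}}
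\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Silva, Hu, Powell and Wong proved that the burger count $\cS$ and the discrepancy $\cD$ encoding the infinite FK$(4)$ planar map converge to independent Brownian motions, at the respective scales $\sqrt n$ and $2\pi\sqrt n/\log n$. We give a short proof of their theorem which uses only the random word. Optional stopping and Hadamard's factorisation theorem determine the number of orders that bypass the freshest burger. A renewal equation for the characteristic function of $(\cS,\cD)$ then gives the Gaussian limit, together with its constant. Neither the loop-$O(2)$ model nor any stable limit theorem is needed. The same estimates show that $\Var(\cD_n)\sim4\pi^2n/\log^2n$, as those authors conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps decorated by a self-dual Fortuin--Kasteleyn (FK) configuration with parameter $q\le4$ are among the basic discrete models of Liouville quantum gravity (LQG). Sheffield \cite{She} encoded them by words describing the production and sale of hamburgers and cheeseburgers. In infinite volume the letters are i.i.d.\ \cite{She,Chen}. The word defines two processes: the net number of burgers $\cS$, which is a simple random walk, and the excess $\cD$ of hamburgers over cheeseburgers, which is not Markovian when $q>0$.

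For $q<4$, Sheffield showed that $(\cS,\cD)$ converges to a planar Brownian motion under diffusive scaling. The mating of trees \cite{DMS} interprets this as convergence to LQG in the peanosphere sense. At $q=4$ the discrepancy vanishes on the diffusive scale. The right normalisation was found by Da Silva, Hu, Powell and Wong \cite[Theorem 1.1]{DHPW}, and their limit matches the critical mating of trees of \cite{AHPS}. The purpose of this paper is to give a simpler proof of their result. Definitions are in Section~\ref{sec:model}.

\begin{Thm}[Scaling limit at $q=4$, \cite{DHPW}]\label{thm:main}
Let $B^1,B^2$ be independent standard two-sided Brownian motions. As $n\to\infty$,
\[
\left(\frac{\cS_{\lfloor nt\rfloor}}{\sqrt n},\ \frac{\log n}{2\pi\sqrt n}\,\cD_{\lfloor nt\rfloor}\right)_{t\in\R}
\overset{\textnormal{d}}{\longrightarrow}(B^1_t,B^2_t)_{t\in\R}
\]
for the local Skorohod $J_1$ topology on c\`adl\`ag functions.
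\end{Thm}

It is shown in \cite[Theorem 1.2]{DHPW} that the limit points of $n^{-1}\log^2(n)\Var(\cD_n)$ lie in $[4\pi^2,8\pi^2]$, and the lower value is conjectured there to be the limit. Our approach confirms this with little extra work.

\begin{Thm}[Sharp variance asymptotics]\label{thm:var}
As $n\to\infty$, we have $\Var(\cD_n)\sim4\pi^2n/\log^2n$.
\end{Thm}

The proof of Theorem~\ref{thm:main} in \cite{DHPW} is the only earlier one we know. It passes to the fully packed loop-$O(2)$ model and computes its partition function, predicted in \cite{GK}, from the gasket decomposition \cite{BBG}, the one-cut lemma and a singular integral equation. The answer is translated back to words. Expansions with several logarithmic terms then give $1$-stable limits for two explorations, one into the past and one into the future. These yield tightness, after which the limit and its variance are identified separately. That route also gives loop and cluster exponents, which we do not address. Berestycki and Da Silva \cite{BD} develop the same correspondence for $q<4$. The recent preprint \cite{OAI} treats conformal and metric limits of finite FK$(4)$ maps, and refers to \cite{DHPW} for Theorem~\ref{thm:main}.

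Two observations shorten the argument. The first is that the \emph{exit law} of the reduced walk from the quadrant and its \emph{step law} involve the same generating function. Optional stopping therefore gives a closed equation, which can be solved in half a page. This replaces all the enumeration of maps. The second is that, if flexible orders served before time $1$ are left out of $\cD$, the characteristic function of $(\cS_n,\cD_n)$ satisfies an exact renewal equation in $n$. We can thus compute the limit directly at deterministic times, from a single logarithmic correction term.

Several ingredients are borrowed. The variables $J$ and $M$ below, and the idea of appending one letter to the word, come from Sheffield's variance calculation \cite[Section 3.1]{She}; our renewal equation is a Fourier version of it. The reduced walk is due to Berestycki, Laslier and Ray \cite{BLR}. Discarding unmatched flexible orders is a step in both \cite{She} and \cite{DHPW}. From \cite[Sections 5 and 7]{DHPW} we also take the inversion between step and hitting time generating functions, an identity of the type \eqref{eq:wald}, the use of Aldous's criterion, and the truncation in the variance bound. Cancelling a kernel at conjugate points and then straightening the resulting curve conformally is a classical method for quadrant walks \cite{CB,FIM}. A related method of invariants was applied to Potts-weighted maps in \cite{BBM}.

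No result of \cite{DHPW} is used in our proofs. We rely only on the construction of the model in \cite[Section 2]{She} and on textbook theorems.

Section~\ref{sec:prelim} introduces the model and derives two identities by optional stopping. Section~\ref{sec:exact} contains the exact solution, from which Section~\ref{sec:est} extracts two estimates. Both theorems are proved in Section~\ref{sec:limit}.

\paragraph{Notation.}
We write $\N=\{0,1,2,\ldots\}$, $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The symbol $\sim$ means that the ratio tends to $1$. For $n\ge2$ we set
\[
v_n:=\frac{2\pi\sqrt n}{\log n}.
\]

\section{Background and preliminary observations}\label{sec:prelim}

\subsection{The inventory model and its burger counts}\label{sec:model}

At $q=4$, the letters $(X(k),k\in\Z)$ are i.i.d.\ with law
\[
\Pb(\rh)=\Pb(\rc)=\tfrac14,\qquad\Pb(\rH)=\Pb(\rC)=\tfrac18,\qquad\Pb(\rF)=\tfrac14.
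\]
The letters $\rh,\rc$ are \textbf{burgers} and $\rH,\rC,\rF$ are \textbf{orders}. An $\rH$ can be served by an $\rh$, a $\rC$ by a $\rc$, and the flexible order $\rF$ by either. Reading a finite word $w$ from left to right, we match each order to the most recent unmatched burger that can serve it, if there is one. The \textbf{reduced word} $\overline w$ lists the unmatched orders and then the unmatched burgers. We write $X(j,k)=X(j)\cdots X(k)$, which is empty if $j>k$.

We use the following basic facts \cite[Sections 2.1--2.2]{She}. The reduction of $ww'$ equals that of $\overline w\,\overline{w'}$. Whether positions $j<k$ are matched to each other depends only on $X(j,k)$. Almost surely, every $k\in\Z$ has a match $\varphi(k)\in\Z$.

The \textbf{burger count} $\cS(j,k)$ is the number of burgers minus the number of orders in $X(j,k)$. The \textbf{discrepancy} $\cD(j,k)$ is a sum over the letters of $X(j,k)$, in which $\rh,\rC$ count $+1$ and $\rc,\rH$ count $-1$. An $\rF$ counts as an $\rH$ if its match in the bi-infinite word is an $\rh$, and as a $\rC$ otherwise. For $n\ge0$ we put $\cS_n=\cS(1,n)$ and $\cS_{-n}=-\cS(-n+1,0)$, and likewise for $\cD$. (Negative times are defined in \cite{DHPW} using $X(-n,-1)$. This changes each process by at most $2$.)

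Let $U(j,k)$ be the number of $\rF$'s in $X(j,k)$ whose match lies to the left of $j$. Let $\cD^*(j,k)$ be the discrepancy in which these letters count $0$. Then $\cS(j,k)$, $\cD^*(j,k)$ and $U(j,k)$ are functions of $X(j,k)$ alone, and
\begin{equation}\label{eq:star}
|\cD(j,k)-\cD^*(j,k)|\le U(j,k).
\end{equation}
We abbreviate $\cD^*_n=\cD^*(1,n)$ and $U_n=U(1,n)$.

\subsection{The freshest burger}

Let $J$ be the least $j\ge1$ such that $\overline{X(-j,-1)}$ contains a burger. It is at most the hitting time of $1$ by the simple random walk $j\mapsto\cS(-j,-1)$, so it is finite almost surely. The word $\overline{X(-J+1,-1)}$ consists of orders, and $X(-J)$ is a burger that can serve none of them. Hence, for some $M\in\N$,
\[
\overline{X(-J,-1)}=\rC^M\rh\qquad\text{or}\qquad\overline{X(-J,-1)}=\rH^M\rc.
\]
Set $\eps=1$ in the first case and $\eps=-1$ in the second. Exchanging the two burger types shows that $\eps$ is a uniform sign, independent of $(J,M)$. Every $\rF$ in $X(-J,-1)$ is matched inside this word, and
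\begin{equation}\label{eq:block}
\cS(-J,-1)=1-M,\qquad\cD^*(-J,-1)=\eps(M+1).
\end{equation}
If $X(0)=\rF$, then $\varphi(0)=-J$ and this letter contributes $-\eps$ to the discrepancy. In particular, by translation invariance,
\begin{equation}\label{eq:EU}
\Eb[U_n]=\sum_{k=1}^n\Pb\big(X(k)=\rF,\ \varphi(k)\le0\big)=\frac14\sum_{k=1}^n\Pb(J\ge k)=\frac14\Eb[J\wedge n].
\end{equation}
For $\lambda>0$, the martingale $(\cosh\lambda)^{-j}e^{\lambda\cS(-j,-1)}$ is bounded by $e^\lambda$ up to time $J$. Optional stopping and \eqref{eq:block} give
\begin{equation}\label{eq:wald}
\Eb\big[(\cosh\lambda)^{-J}e^{-\lambda M}\big]=e^{-\lambda}.
\end{equation}

\subsection{The reduced walk and its kernel}

For complex $x$ with $|x|\le1$, let $g(x):=\Eb[x^M]$. For $x\ne0$ in this disc, let
\begin{equation}\label{eq:psi}
\psi(x):=\frac1x+\frac{x+g(x)}2-2=\frac{(1-x)^2}{x}+\frac{g(x)-x}2.
\end{equation}

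\begin{lemma}[Kernel equation]\label{lem:kernel}
If $0<|x|,|y|\le1$ and $\psi(x)+\psi(y)=0$, then
\begin{equation}\label{eq:kernel}
(2-x-y)^2=2(x-y)\psi(x).
\end{equation}
\end{lemma}

\begin{proof}
Cut $\cdots X(-2)X(-1)$ into pieces $\cdots Y(2)Y(1)$, working from right to left. The piece with right end $j$ is the letter $X(j)$ if $X(j)\ne\rF$, and is $X(\varphi(j),j)$ otherwise. The cuts occur at stopping times of the reversed sequence, so the pieces are i.i.d. A piece of the second kind is a copy of $X(-J,-1)\rF$, which reduces to $\rC^M$ or $\rH^M$ according to the sign $\eps$.

Let $h_k$ be the number of $\rH$'s minus the number of $\rh$'s in $\overline{Y(1)},\ldots,\overline{Y(k)}$, and define $c_k$ in the same way from $\rC$ and $\rc$. Then $(h_k,c_k)$ is a random walk, the \textbf{reduced walk}, and
\[
\Eb[x^{h_1}y^{c_1}]=\frac1{4x}+\frac1{4y}+\frac{x+y}8+\frac{g(x)+g(y)}8=1+\frac{\psi(x)+\psi(y)}4=1.
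\]

Let $\tau$ be its exit time from $\N^2$. By induction on $k<\tau$, the reduction of $Y(k)\cdots Y(1)$ consists of $h_k$ letters $\rH$ and $c_k$ letters $\rC$. All burgers of $Y(k)\cdots Y(1)$ are then matched inside it, so this word has fewer than $J$ letters. Hence $\tau\le J<\infty$. The piece $Y(\tau)$ is a single burger which finds no order to serve, so it is the letter at position $-J$. Therefore
\[
(h_\tau,c_\tau)=(-1,M)\ \text{ if }\eps=1,\qquad(h_\tau,c_\tau)=(M,-1)\ \text{ if }\eps=-1.
\]
The martingale $x^{h_k}y^{c_k}$ is bounded by $1/|xy|$ up to time $\tau$. Optional stopping gives
\[
1=\frac{g(y)}{2x}+\frac{g(x)}{2y},\qquad\text{that is,}\qquad xg(x)+yg(y)=2xy.
\]
Finally, $2x\psi(x)=2-4x+x^2+xg(x)$ by \eqref{eq:psi}. Adding the same identity for $y$ gives $2x\psi(x)+2y\psi(y)=(2-x-y)^2$, which is \eqref{eq:kernel}.
\end{proof}

\subsection{Proof outline}

We solve \eqref{eq:kernel} and obtain the expansion of $g$ at $1$ (Corollary~\ref{cor:g}). It shows that $\Eb[M]=1$, with a correction of relative order $1/\log^2$. Combined with \eqref{eq:wald}, it also gives $\Eb[J\wedge n]=o(v_n)$.

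We then append letters one at a time and follow the characteristic function of $(\cS,\cD^*)$ at frequency $(\alpha,\beta)$. The terms of order $\beta^2$ cancel because $\Eb[M]=1$. What remains is of order $\beta^2/\log^2\beta$, and this fixes the scale $v_n$. There are two errors: the memory in the recursion, and the difference between $\cD^*$ and $\cD$. Both are of order at most $\Eb[J\wedge n]/v_n$.

\section{Kernel equation and generating function asymptotics}\label{sec:exact}

\subsection{Exact solution}

We first invert $\psi$. The function
\[
f(x):=\tfrac12+\tfrac14x^2+\tfrac14xg(x)
\]
is a probability generating function, and $2f(x)=x(\psi(x)+2)$ for $x\neq0$. Let $T$ be the total size of a Galton--Watson tree with offspring generating function $f$. If $\re u>-1/4$, then $s:=2u/(1+2u)$ has modulus less than $1$, and we set
\[
r(u):=\Eb\big[s^T\one_{\{T<\infty\}}\big].
\]
This function is holomorphic, with $r(0)=0$ and $|r|<1$. Decomposing the tree at its root gives $r(u)=sf(r(u))$. Since $f(0)\ne0$, it follows that
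\begin{equation}\label{eq:inverse}
r(u)\ne0\quad\text{and}\quad\psi(r(u))=\frac2s-2=\frac1u\qquad\text{for }u\ne0.
\end{equation}

Note that $z\mapsto\cosh(\pi\sqrt z)$ is entire, since $\cosh$ is even. Its modulus is at most $e^{\pi\sqrt{|z|}}$, and its zeros are the points $-(k+1/2)^2$, $k\in\N$.

\begin{Prop}[Exact expression of $r$]\label{prop:exact}
Let $L(u):=u(1-r(u))$. For $\re u\ge0$,
\begin{equation}\label{eq:exact}
\cosh\Big(\pi\sqrt{L(u)-\tfrac14}\Big)=\pi u.
\end{equation}
\end{Prop}

\begin{proof}
Denote the left-hand side by $\Phi(u)$.

\emph{Step 1: $\Phi$ extends to an entire function.}
Let $u=it$ with $t\in\R\setminus\{0\}$, and write $x=r(u)=1-\mu-i\nu$ with $\mu,\nu$ real. By \eqref{eq:inverse}, $\psi(x)=1/(it)$ is purely imaginary. As $\psi(\bar x)=\overline{\psi(x)}$, Lemma~\ref{lem:kernel} applies with $y=\bar x$. It gives $4\mu^2=-4\nu/t$. Thus $L(it)$ lies on a parabola:
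\[
L(it)=it(\mu+i\nu)=t^2\mu^2+it\mu=\Big(t\mu+\frac i2\Big)^2+\frac14.
\]
Consequently $\Phi(it)=\cosh(\pi t\mu+i\pi/2)=i\sinh(\pi t\mu)$ is purely imaginary, and so is $\Phi(0)=0$. By the Schwarz reflection principle, the formula $\Phi(-\bar u)=-\overline{\Phi(u)}$ extends $\Phi$ from the closed right half-plane to an entire function. Since $|L(u)|\le2|u|$ on that half-plane,
\begin{equation}\label{eq:growth}
|\Phi(u)|\le\exp\Big(\pi\sqrt{2|u|+\tfrac14}\Big),\qquad u\in\mathbb C.
\end{equation}

\emph{Step 2: the only zero of $\Phi$ is $0$.}
By reflection it is enough to consider $u\ne0$ with $\re u\ge0$. If $\Phi(u)=0$, then $L(u)$ is a nonpositive real number. So $1-r(u)=L(u)/u$ has nonpositive real part, contradicting $|r(u)|<1$.

\emph{Step 3: conclusion.}
By Hadamard's factorisation theorem \cite[Chapter 5, Theorem 5.1]{SS}, an entire function of order less than $1$ with finitely many zeros is a polynomial. Step 2 and \eqref{eq:growth} therefore show that $\Phi$ is a monomial. As $u\searrow0$ we have $L(u)=u+O(u^2)$, so
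\[
\Phi(u)=\cos\Big(\pi\sqrt{\tfrac14-L(u)}\Big)=\cos\Big(\frac\pi2-\pi u+O(u^2)\Big)\sim\pi u.
\]
Hence $\Phi(u)=\pi u$.
\end{proof}

\begin{remark}
The variable $T$ has the law of the hitting time $\tau^{\mathtt h}$ in \cite{DHPW}, so \eqref{eq:exact} is a closed-form counterpart of their integral formula. For instance, \eqref{eq:exact} gives $r(u)=u-\pi^2u^2/6+O(u^3)$, whence $\Pb(T=2)=\frac12-\frac{\pi^2}{24}$. The same value follows from \cite[Theorem 1.4 and Section 4.2]{DHPW}.
\end{remark}

\subsection{Asymptotics of $g$}

\begin{Cor}[Laplace transform of $M$]\label{cor:g}
As $\lambda\searrow0$,
\begin{equation}\label{eq:g}
g(e^{-\lambda})=1-\lambda+(2\pi^2+o(1))\frac{\lambda}{\log^2\lambda}.
\end{equation}
In particular, $\Eb[M]=1$.
\end{Cor}

\begin{proof}
Let $u>1/\pi$ be real, so that $r(u)=e^{-\lambda}$ for some $\lambda=\lambda(u)>0$. Since $\cosh(\pi\sqrt z)\le1$ for $z\le0$, equation \eqref{eq:exact} gives $L(u)=\frac14+\pi^{-2}\arcosh^2(\pi u)$. As $u\to\infty$ we obtain
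\[
\lambda\sim1-r(u)\sim\frac{\log^2u}{\pi^2u},\qquad\text{and hence}\qquad\log\lambda\sim-\log u.
\]
The function $\lambda(u)$ is continuous and decreasing, so it takes all small positive values. By \eqref{eq:inverse}, $\psi(e^{-\lambda})=1/u\sim\pi^2\lambda/\log^2\lambda$ as $\lambda\searrow0$. Now \eqref{eq:g} follows, because $g(e^{-\lambda})=1-\lambda+2\psi(e^{-\lambda})+O(\lambda^2)$ by \eqref{eq:psi}. Finally, $\Eb[M]=\lim_{\lambda\searrow0}(1-g(e^{-\lambda}))/\lambda$ by monotone convergence.
\end{proof}

\section{From the generating function to estimates on the freshest burger}\label{sec:est}

The first estimate carries \eqref{eq:g} over to the Fourier side.

\begin{lemma}[Fourier transform of $M$]\label{lem:fourier}
As $\beta\searrow0$, uniformly in $\alpha\in[-\beta,\beta]$,
\[
\Eb\big[e^{-i\alpha M}\sin(\beta M)\big]=\beta-(2\pi^2+o(1))\frac{\beta}{\log^2\beta}.
\]
\end{lemma}

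\begin{proof}
There is a constant $C$ such that
\[
\big|e^{-i\theta t}\sin t-(1-e^{-t})\big|\le C(1-e^{-t})^2,\qquad t\ge0,\ \theta\in[-1,1].
\]
Indeed, the left-hand side is at most $2$, and is $O(t^2)$ near $0$ uniformly in $\theta$. Take $t=\beta M$ and $\theta=\alpha/\beta$. The expectation in the statement then differs from $1-g(e^{-\beta})$ by at most
\[
C\big(1-2g(e^{-\beta})+g(e^{-2\beta})\big).
\]
By \eqref{eq:g}, this bound is $o(\beta/\log^2\beta)$, while $1-g(e^{-\beta})$ has the stated expansion.
\end{proof}

The second controls the age of the freshest burger.

\begin{lemma}[Truncated mean of $J$]\label{lem:J}
We have $4\Eb[U_n]=\Eb[J\wedge n]=O(\sqrt n/\log^2n)=o(v_n)$.
\end{lemma}

\begin{proof}
The first equality is \eqref{eq:EU}. Choose $\lambda>0$ with $\cosh^2\lambda=e^{1/n}$, so that $\lambda\sim n^{-1/2}$. The Cauchy--Schwarz inequality applied to \eqref{eq:wald} gives $e^{-2\lambda}\le\Eb[e^{-J/n}]\,g(e^{-2\lambda})$. Using $1\wedge t\le2(1-e^{-t})$ and then \eqref{eq:g},
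\[
\Eb[J\wedge n]\le2n\,\Eb[1-e^{-J/n}]\le2n\,\frac{g(e^{-2\lambda})-e^{-2\lambda}}{g(e^{-2\lambda})}=O\Big(\frac{n\lambda}{\log^2\lambda}\Big).\qedhere
\]
\end{proof}

\section{Scaling limit of the burger count and discrepancy}\label{sec:limit}

\subsection{A renewal equation for the characteristic function}

For $\alpha,\beta\in\R$ and $k\in\N$, let $\chi_k:=\Eb[\exp(i\alpha\cS_k+i\beta\cD^*_k)]$.

\begin{lemma}[Renewal equation]\label{lem:renewal}
For every $k\in\N$,
\begin{equation}\label{eq:renewal}
\chi_{k+1}-\chi_k=\sum_{j=0}^ka_j\chi_{k-j},
\end{equation}
where
\begin{align*}
a_0&:=\cos\alpha-1-(1-\cos\beta)\big(\tfrac12e^{i\alpha}+\tfrac14e^{-i\alpha}\big),\\
a_j&:=\tfrac14\Eb\Big[e^{-i\alpha M}\big(\cos(\beta M)-\cos(\beta(M+1))\big)\one_{\{J=j\}}\Big],\qquad j\ge1.
\end{align*}
\end{lemma}

\begin{proof}
By translation invariance, we may compute $\chi_k$ from $X(-k,-1)$ and $\chi_{k+1}$ from $X(-k,0)$. Put $W=\exp(i\alpha\cS(-k,-1)+i\beta\cD^*(-k,-1))$. Appending $X(0)$ multiplies $W$ by $e^{i\alpha\pm i\beta}$ for a burger, and by $e^{-i\alpha\pm i\beta}$ for an $\rH$ or a $\rC$. For an $\rF$, the factor is $e^{-i\alpha-i\beta\eps}$ if $J\le k$ and $e^{-i\alpha}$ otherwise. Averaging over $X(0)$ gives
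\[
\chi_{k+1}=\Big(\tfrac12e^{i\alpha}\cos\beta+\tfrac14e^{-i\alpha}\cos\beta+\tfrac14e^{-i\alpha}\Big)\chi_k
+\sum_{j=1}^k\tfrac14e^{-i\alpha}\,\Eb\big[W(e^{-i\beta\eps}-1)\one_{\{J=j\}}\big].
\]
The first bracket equals $1+a_0$. On $\{J=j\}$, all $\rF$'s in $X(-j,-1)$ are matched inside it, so \eqref{eq:block} gives
\[
W=e^{i\alpha(1-M)+i\beta\eps(M+1)}\cdot\exp\big(i\alpha\cS(-k,-j-1)+i\beta\cD^*(-k,-j-1)\big).
\]
The last factor has mean $\chi_{k-j}$. It is independent of $X(-j,-1)$, which determines the event $\{J=j\}$ and, on that event, $M$ and $\eps$. Averaging over $\eps$ shows that the $j$-th summand is $a_j\chi_{k-j}$.
\end{proof}

\begin{Prop}[Gaussian limit at deterministic times]\label{prop:clt}
Let $m_n\in\N$ satisfy $m_n/n\to t\in[0,\infty)$. Then
\[
\big(\cS_{m_n}/\sqrt n,\ \cD^*_{m_n}/v_n\big)\overset{\textnormal{d}}{\longrightarrow}(B^1_t,B^2_t)
\qquad\text{and}\qquad\Eb[U_{m_n}]/v_n\to0.
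\]
\end{Prop}

\begin{proof}
Fix an integer $R\ge1$ with $m_n\le Rn$ for all $n$. Lemma~\ref{lem:J} gives $\Eb[J\wedge Rn]=o(v_n)$, which proves the second claim. For the first, fix $\theta_1,\theta_2\in\R$ and take $\alpha=\theta_1/\sqrt n$ and $\beta=\theta_2/v_n$. Since cosine is $1$-Lipschitz,
\begin{equation}\label{eq:aj}
|a_j|\le\tfrac14|\beta|\,\Pb(J=j),\qquad j\ge1.
\end{equation}
In particular, $\kappa:=\sum_{j\ge0}a_j$ is well defined.

\emph{Step 1: the sum of the coefficients.}
We claim that
\begin{equation}\label{eq:kappa}
n\kappa\to-\tfrac12(\theta_1^2+\theta_2^2).
\end{equation}
If $\theta_2=0$, then $\kappa=\cos\alpha-1$ and this is clear. Otherwise we may assume $\theta_2>0$, as $\kappa$ is even in $\beta$. For large $n$ we then have $|\alpha|\le\beta$, and
\[
a_0=-\tfrac12\alpha^2-\tfrac38\beta^2+O(\beta^3).
\]
By the addition formula for cosine,
\[
\sum_{j\ge1}a_j=\frac{1-\cos\beta}4\,\Eb\big[e^{-i\alpha M}\cos(\beta M)\big]+\frac{\sin\beta}4\,\Eb\big[e^{-i\alpha M}\sin(\beta M)\big].
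\]
The first expectation is $1+O(\beta)$ because $\Eb[M]<\infty$. The second is given by Lemma~\ref{lem:fourier}. Altogether,
\[
\kappa=-\frac{\alpha^2}2+\Big(-\frac38+\frac18+\frac14\Big)\beta^2-\Big(\frac{\pi^2}2+o(1)\Big)\frac{\beta^2}{\log^2\beta}.
\]
The middle term vanishes. Since $\log^2\beta\sim\frac14\log^2n$, we have $\pi^2\beta^2/\log^2\beta\sim\theta_2^2/n$. This proves \eqref{eq:kappa}.

\emph{Step 2: removing the memory.}
For $m\le Rn$, summing \eqref{eq:renewal} over $0\le k<m$ gives
\[
\chi_m=1+\sum_{j\ge0}a_j\sum_{0\le l<m-j}\chi_l.
\]
As $|\chi_l|\le1$, the inner sum differs from $\sum_{0\le l<m}\chi_l$ by at most $j\wedge m$. So by \eqref{eq:aj},
\[
\Big|\chi_m-1-\kappa\sum_{0\le l<m}\chi_l\Big|\le\eta_n:=\tfrac14|\beta|\,\Eb[J\wedge Rn],
\]
and $\eta_n\to0$. On the other hand, $(1+\kappa)^m=1+\kappa\sum_{0\le l<m}(1+\kappa)^l$. The differences $d_m:=|\chi_m-(1+\kappa)^m|$ thus satisfy $d_m\le\eta_n+|\kappa|\sum_{0\le l<m}d_l$. By induction,
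\[
d_m\le\eta_n(1+|\kappa|)^m\le\eta_ne^{Rn|\kappa|},\qquad m\le Rn.
\]
By \eqref{eq:kappa}, this bound tends to $0$, and $(1+\kappa)^{m_n}\to e^{-t(\theta_1^2+\theta_2^2)/2}$. Hence $\chi_{m_n}$ has the same limit, and L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Z^n_t:=(\cS_{\lfloor nt\rfloor}/\sqrt n,\ \cD_{\lfloor nt\rfloor}/v_n)$ and $B=(B^1,B^2)$. We first work on $[0,\infty)$. By Aldous's criterion (\cite{Ald}, see also \cite[Theorems 16.10 and 16.11]{Kal}), $Z^n$ converges in law to $B$ for the local $J_1$ topology provided that:
\begin{itemize}
\item[(a)] the finite-dimensional distributions of $Z^n$ converge to those of $B$;
\item[(b)] $Z^n_{\sigma_n+\delta_n}-Z^n_{\sigma_n}\to0$ in probability, for all uniformly bounded stopping times $\sigma_n$ of $Z^n$ and all positive constants $\delta_n\to0$.
\end{itemize}

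\paragraph{Finite-dimensional distributions.}
Fix $0=t_0<t_1<\cdots<t_d$. In each increment $Z^n_{t_l}-Z^n_{t_{l-1}}$, replace $\cD(\lfloor nt_{l-1}\rfloor+1,\lfloor nt_l\rfloor)$ by $\cD^*(\lfloor nt_{l-1}\rfloor+1,\lfloor nt_l\rfloor)$. By \eqref{eq:star} and Proposition~\ref{prop:clt}, the change tends to $0$ in $L^1$. The modified increments depend on disjoint sets of letters, so they are independent. By Proposition~\ref{prop:clt}, the $l$-th one converges in law to $B_{t_l}-B_{t_{l-1}}$. This proves (a).

\paragraph{Increments after a stopping time.}
Put $K=\lfloor n\sigma_n\rfloor$ and $m_n=\lfloor n\delta_n\rfloor$. The event $\{K\le k\}=\{\sigma_n<(k+1)/n\}$ depends only on $(X(j),j\le k)$. Hence $K$ is a stopping time for the letters, and $X(K+1,K+m_n)$ has the law of $X(1,m_n)$. The increment in (b) comes from this word and at most one further letter. By \eqref{eq:star}, its norm is stochastically dominated by
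\[
\frac{|\cS_{m_n}|+1}{\sqrt n}+\frac{|\cD^*_{m_n}|+U_{m_n}+1}{v_n}.
\]
This tends to $0$ in probability, by Proposition~\ref{prop:clt} with $t=0$. This proves (b).

\paragraph{Negative times.}
For $R\in\N$, translation invariance shows that $(Z^n_{t-R})_{t\ge0}$ has the law of $(Z^n_t-Z^n_R)_{t\ge0}$. Since $B$ is continuous, the latter process converges in law to $(B_t-B_R)_{t\ge0}$, which has the law of $(B_{t-R})_{t\ge0}$. Thus $Z^n$ converges to $B$ on $[-R,\infty)$ for every $R$, and Theorem~\ref{thm:main} follows.\qed

\subsection{Proof of Theorem~\ref{thm:var}}

By symmetry, $\cD_n$ is centred. Theorem~\ref{thm:main} and Fatou's lemma give $\liminf\Eb[\cD_n^2]/v_n^2\ge1$, so only the upper bound remains.

We first replace $\cD_n$ by $\cD_n^*$. Let $A_k=\{X(k)=\rF,\ \varphi(k)\le0\}$, an event determined by $X(1,k)$. For $1\le k<l$, the event $A_l$ implies $\{X(l)=\rF,\ \varphi(l)\le k\}$, which is determined by $X(k+1,l)$. Hence $\Pb(A_k\cap A_l)\le\Pb(A_k)\Pb(A_{l-k})$. Summing and using Lemma~\ref{lem:J},
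\[
\Eb[U_n^2]\le\Eb[U_n]+2\Eb[U_n]^2=o(v_n^2).
\]
By \eqref{eq:star}, it now suffices to show that $V_n:=\Eb[(\cD_n^*)^2]\le(1+o(1))v_n^2$.

Append $X(0)$ to $X(-k,-1)$, as in Lemma~\ref{lem:renewal}. With probability $3/4$ this letter is not an $\rF$, and it adds an independent uniform sign to $\cD^*$. An $\rF$ has no effect if $J>k$. If $J\le k$, it changes $\cD^*$ from $D+\eps(M+1)$ to $D+\eps M$, where $D=\cD^*(-k,-J-1)$ is centred given $(J,M,\eps)$. Since $\Eb[2M+1]=3$,
\[
V_{k+1}-V_k=\tfrac34-\tfrac14\Eb\big[(2M+1)\one_{\{J\le k\}}\big]=\tfrac14\Eb\big[(2M+1)\one_{\{J>k\}}\big].
\]
Summing over $0\le k<n$ and using $M\le v_n+(M-v_n)_+$, we get
\[
V_n=\frac14\Eb\big[(2M+1)(J\wedge n)\big]\le\frac{2v_n+1}4\,\Eb[J\wedge n]+\frac n2\,\Eb[(M-v_n)_+].
\]
The first term on the right is $o(v_n^2)$ by Lemma~\ref{lem:J}. For the second, the inequality $(t-1)_+\le e^{-t}-1+t$ and Corollary~\ref{cor:g} give
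\[
\frac n2\,\Eb[(M-v_n)_+]\le\frac{nv_n}2\Big(g(e^{-1/v_n})-1+\frac1{v_n}\Big)\sim\frac{\pi^2n}{\log^2v_n}\sim v_n^2.
\]
This proves Theorem~\ref{thm:var}.\qed

\end{document}
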